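\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\oB}{\mathring{\mathcal{B}}}
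\newcommand{\obB}{\mathring{\mathbf{B}}}
\newcommand{\oZ}{\mathring{\mathcal{Z}}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ve}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Richardson varieties of arbitrary degree]{Upper cluster structure on Kac--Moody Richardson varieties of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An open Richardson variety is the degree zero case of the variety of rational curves that join a Schubert cell to an opposite Schubert cell. For every symmetrizable Kac--Moody group, every pair of cells and every degree, we prove that the Cox ring of this variety is an upper cluster algebra, possibly with specialized coefficients. The coordinate ring itself is an upper cluster algebra of full rank whenever the Picard group vanishes, and we give a sufficient condition for this in terms of the Dynkin diagram. The same results hold for twisted products of flag varieties. In degree zero we recover the upper cluster structures whose existence was proved by Bao and Ye. In positive degree we show that the passage to the Cox ring cannot be avoided.
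\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Richardson varieties of arbitrary degree}

Let $G$ be a symmetrizable Kac--Moody group over $\BC$, with Weyl group $W$ and Cartan matrix $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$, $i,j\in I$. For $v\le w$, the open Richardson variety $\oB_{v,w}$ is the intersection of the Schubert cell $\oB_w$ with the opposite Schubert cell of $v$. Bao and Ye \cite{BY} proved that $\BC[\oB_{v,w}]$ is an upper cluster algebra. In finite type, cluster structures had been conjectured by Leclerc \cite{Lec} and constructed in \cite{CGG,GLSB}.

A point of $\oB_{v,w}$ is a constant curve meeting both cells. Here we allow curves of any degree. Let $\bB$ be Kashiwara's thick flag variety, with opposite Schubert cells $\obB^v$. For arbitrary $v,w\in W$ and $\beta=\sum_i\beta_i\alpha_i^\vee$ with $\beta_i\in\BZ_{\ge0}$, put $|\beta|=\sum_i\beta_i$ and
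\[
\oB^\beta_{v,w}=\{f:\BP^1\to\bB \mid \deg f=\beta,\ f(0)\in\obB^v,\ f(\infty)\in\oB_w\}.
\]
Thus $\oB^0_{v,w}=\oB_{v,w}$. In positive degree this variety can be non-empty although $v\not\le w$, and it need not be factorial. Let $\Gamma_\beta$ be the subgraph of the Dynkin diagram on the vertices $i$ with $\beta_i>0$, where $i\neq j$ are joined by one edge if $a_{ij}\ne0$. Let $\Lambda_\beta$ be the abelian group with a generator $e_{ij}$ for each ordered pair of adjacent vertices of $\Gamma_\beta$, and with relations
\[
e_{ij}+e_{ji}=0,\qquad \sum_{j\text{ adjacent to }i}a_{ji}\,e_{ij}=0\quad\text{for each vertex $i$ of $\Gamma_\beta$}.
\]

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:1}
Suppose that $V=\oB^\beta_{v,w}$ is non-empty. Then $V$ is a smooth irreducible quasi-affine variety of dimension $\ell(w)-\ell(v)+2|\beta|$, and the following hold.
\begin{enumerate}
\item The Cox ring of $V$ is an upper cluster algebra with specialized coefficients.
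\item If $\Pic V$ is finite, the Cox ring is an ordinary upper cluster algebra of full rank. In particular, if $\Pic V=0$, then $\BC[V]$ is an upper cluster algebra of full rank.
\item The group $\Pic V$ is a quotient of $\Lambda_\beta$. It is isomorphic to $\Lambda_\beta$ if $v\le w$.
\end{enumerate}
\end{thmintro}

Specialized coefficients are frozen variables that have been given values in $\BC^\x$; see \S\ref{sec:cluster}. The group $\Lambda_\beta$ is finite exactly when $\Gamma_\beta$ is a forest. It vanishes for $\beta=0$, which gives \cite[Theorem~1]{BY} by a different proof. It vanishes for all $\beta$ if $G$ is of finite type, of type $B_n^{(1)}$ ($n\ge3$), $F_4^{(1)}$, $G_2^{(1)}$ or $A_2^{(2)}$, or if the Dynkin diagram is any simply-laced tree, such as $D_n^{(1)}$, $E_n^{(1)}$ or $E_{10}$ (Lemma~\ref{lem:Lambda}). For these groups every non-empty $\oB^\beta_{v,w}$ has an upper cluster algebra as its coordinate ring.

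The variety $\oB^\beta_{e,e}$ is the trigonometric open zastava space. For $G$ of finite type, Finkelberg--Kuznetsov--Rybnikov--Dobrovolska \cite{FKRD} identified it with an open Richardson variety of the affine group and conjectured a cluster structure on it. See \cite{HY} for an affine realization of tilted Richardson varieties, and \cite{Kato} for semi-infinite Richardson varieties. Such a reduction to degree zero is not available for other $G$, whose loop groups are not Kac--Moody groups. The closest result beyond finite type is due to Schrader--Shapiro \cite{SS}. They prove that quantized $K$-theoretic Coulomb branches of quivers without loops are upper cluster $\mathcal X$-algebras with explicit seeds, and they compute $\CA$-variables for unframed trees. This is the counterpart of the case $v=w=e$ in symmetric type.

\subsection{Twisted product of flag varieties}

Let $\bfw=(i_1,\dots,i_l)$ be any word in $I$. Let $\oZ_\bfw\cong\BA^l$ be the corresponding Schubert cell in the twisted product $G\x^{B^+}\cdots\x^{B^+}G/B^+$, and let $m$ be the multiplication map to the flag variety. Define
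\[
\oZ^\beta_{v,\bfw}=\{(x,f)\mid x\in\oZ_\bfw,\ f:\BP^1\to\bB,\ \deg f=\beta,\ f(0)\in\obB^v,\ f(\infty)=m(x)\}.
\]
For $\beta=0$ these are the varieties of \cite[Theorem~2]{BY}, among which are the braid varieties. For a reduced word they are the varieties $\oB^\beta_{v,w}$.

\begin{thmintro}[Theorem~\ref{thm:main}]
Theorem~\ref{thm:1} holds for $\oZ^\beta_{v,\bfw}$, with $\ell(w)$ replaced by $l$ and with $w$ replaced in \textnormal{(3)} by the Demazure product $m_*(\bfw)$.
\end{thmintro}

\subsection{Sharpness}

One might hope that the coordinate ring is an upper cluster algebra in every degree. One might also hope that the seeds are locally acyclic, as \cite{BY} conjectures in degree zero. Both statements are false.

\begin{thmintro}[Corollary~\ref{cor:iff} \& Proposition~\ref{prop:markov}]
\begin{enumerate}
\item Suppose that $v\le w$ and that $\Gamma_\beta$ is a forest. Then $\BC[\oB^\beta_{v,w}]$ is an upper cluster algebra if and only if $\Lambda_\beta=0$. This fails in type $A_1^{(1)}$ as soon as both $\beta_i$ are positive.
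\item In type $A_2^{(2)}$ there are a degree $\beta$ and a seed $\bfs$ given by our construction such that $\CA(\bfs)\neq\CU(\bfs)=\BC[\oB^\beta_{e,e}]$.
\end{enumerate}
\end{thmintro}

We do not decide whether the coordinate ring can be an upper cluster algebra when $\Pic V$ is non-zero and torsion-free. Our seeds are defined geometrically, and we give no combinatorial rule for their exchange matrices.

\subsection{Strategy of the proof}

The seeds of \cite{BY} are obtained by mutating along a subexpression for $v$ in a word for $w$. Such a subexpression does not exist when $v\not\le w$, so we argue differently. In \S\ref{sec:criterion} we prove a criterion: if a variety carries a suitable volume form and a suitable $2$-form, then \emph{every} open torus in it determines an upper cluster structure on its Cox ring. That a logarithmic $2$-form forces binomial exchange relations is an idea of Gross--Hacking--Keel and Hacking--Keel \cite{GHK,HK}. Cluster algebras appear as Cox rings in \cite{GHK,Man}, and \cite{GLSB} builds seeds from a torus and a $2$-form.

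In \S\ref{sec:curves} we describe the space of based maps outside codimension two. In \S\ref{sec:forms} we construct the forms for $v=e$, starting from the symplectic structure of \cite{FKRD}. The product structure of \cite{KWY}, which is also central in \cite{BY}, carries them to all $v$. It remains to find one open torus, which is done in \S\ref{sec:tori}. We reduce this to a statement about tangent cones of Schubert divisors, and prove it by moving a weight until it meets a wall. This step is modelled on the Hecke paths of \cite{GR}.

\section{Preliminaries}

\subsection{Kac--Moody groups}

Our reference is \cite{Kum}. Fix positive integers $d_i$ with $d_ia_{ji}=d_ja_{ij}$. We choose the maximal torus $T$ so that the simple roots are linearly independent and the fundamental weights $\omega_i$ lie in $X^*(T)$. The flag varieties do not depend on this choice. Let $\varphi_i:SL_2\to G$ be the root homomorphisms, and put
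\[
x_i(a)=\varphi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
y_i(a)=\varphi_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
B_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\quad \dot s_i=B_i(0).
\]
Then $B_i(z)y_i(a)=B_i(z-a)$. Let $U^+$ be the positive unipotent subgroup, and let $N$ be the pro-unipotent group scheme with Lie algebra $\prod_{\alpha<0}\mathfrak g_\alpha$. We have $N=N^i\rtimes y_i(\BC)$, where $N^i$ is normalized by $\varphi_i(SL_2)$. For $u\in W$, let $\Inv(u)=\{\alpha>0\mid u^{-1}\alpha<0\}$. Let $U_u\subset U^+$ be the product of the root subgroups $U_\alpha$ with $\alpha\in\Inv(u)$, and let $N_u=N\cap\dot uN\dot u^{-1}$.

\subsection{The thick flag variety}

We recall the following from \cite{Kas}; see also \cite[\S2]{BFG}. The thick flag variety $\bB$ is a separated scheme with a base point $o$, on which $G$ and $N$ act. The orbit $Go$ is the thin flag variety. Let $\widehat L_i$ be the product of the weight spaces of the irreducible module with highest weight $\omega_i$ and highest weight vector $\eta_i$. There is an equivariant embedding $\bB\subset\prod_i\BP(\widehat L_i)$ with $o=(\BC\eta_i)_i$. We write $\Delta_{u\omega_i}$ for the coefficient of $\dot u\eta_i$, and $\Delta_i=\Delta_{\omega_i}$.

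The affine open sets $O_u=\dot uNo=\{\Delta_{u\omega_i}\ne0\text{ for all }i\}$ cover $\bB$, and each is the spectrum of a polynomial ring. The group $\dot uN\dot u^{-1}$ acts simply transitively on $O_u$. Multiplication identifies this group with both $U_u\x N_u$ and $N_u\x U_u$. The cells are
\[
\oB_u=U_u\dot uo\cong\BA^{\ell(u)},\qquad \obB^u=N\dot uo=N_u\dot uo.
\]
So there is a $T$-equivariant projection
\[
\pi_u:O_u\to\oB_u,\qquad nx\mapsto x\quad(n\in N_u,\ x\in\oB_u).
\]
The cells $\obB^u$ partition $\bB$, and the closure of $\obB^u$ is $\bigcup_{u'\ge u}\obB^{u'}$. The closure of $\oB_w$ meets $\obB^u$ only if $u\le w$. The zero set of $\Delta_i$ is the closure of $\obB^{s_i}$. A map $f:\BP^1\to\bB$ has degree $\beta$ if its component in $\BP(\widehat L_i)$ has degree $\beta_i$ for all $i$.

\subsection{Cluster algebras}\label{sec:cluster}

A seed $\bfs$ consists of a finite set $J$, a set $J_\uf\subset J$ of mutable vertices, an integer matrix $(\ve_{kj})_{k\in J_\uf,j\in J}$ whose square part is skew-symmetrizable, and algebraically independent variables $A_j$. It has \emph{full rank} if the rows of the matrix are linearly independent. Mutation is as in \cite[\S2.5]{BY}. The cluster algebra $\CA(\bfs)$ is generated by all cluster variables and the inverses of the frozen ones. The upper cluster algebra $\CU(\bfs)$ is the intersection of the Laurent rings of all seeds obtained from $\bfs$ by mutations.

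Given $c\in(\BC^\x)^{J_\uf}$, attach to each mutable $k$ a new frozen vertex $k^*$ with $\ve_{jk^*}=\delta_{jk}$, and set its variable equal to $c_k$. In each seed the exchange relations then take the form
\begin{equation}\label{eq:exchange}
A_kA_k'=p_k\,(1+X_k)\prod_{j\in J}A_j^{[-\ve_{kj}]_+},\qquad X_k=p_k'\prod_{j\in J}A_j^{\ve_{kj}},
\end{equation}
with $p_k,p'_k\in\BC^\x$. Initially $p_k=1$ and $p_k'=c_k$. Under mutation at $k$ we have $X_k'=X_k^{-1}$ and, for mutable $j\ne k$,
\begin{equation}\label{eq:Xmut}
X_j'=X_jX_k^{[\ve_{jk}]_+}(1+X_k)^{-\ve_{jk}}=X_j\big(1+X_k^{-\sgn\ve_{jk}}\big)^{-\ve_{jk}};
\end{equation}
see \cite{FZ}. The intersection $\CU(\bfs,c)$ of the resulting Laurent rings is an \emph{upper cluster algebra with specialized coefficients}. If $\bfs$ has full rank, we can rescale the initial variables so that $c=1$. This only rescales the other cluster variables, so $\CU(\bfs,c)\cong\CU(\bfs)$.

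\subsection{Cox rings}\label{sec:cox}

Let $V$ be a smooth irreducible variety containing an open torus $S$. Write the characters of $S$ as $z^m$, $m\in L$. Let $D_1,\dots,D_r$ be the components of $V\setminus S$. The divisor map $L\to\BZ^r$ has cokernel $\Pic V$, and its kernel $L_0$ consists of the characters that are units on $V$. Choose a projection $L\to L_0$. We obtain an embedding of $L$ in $\BZ^r\oplus L_0$ with cokernel $\Pic V$.

Let $A_1,\dots,A_r$ be the monomials given by the standard basis of $\BZ^r$, and let $A_{r+1},\dots,A_d$ be those given by a basis of $L_0$. The subring $\CK=\BC(V)[A_1^{\pm1},\dots,A_r^{\pm1}]$ of $\BC(A_1,\dots,A_d)$ is graded by $\Pic V$. Its non-zero homogeneous elements have well-defined divisors
\[
\divi\Big(F\prod_{k\le r}A_k^{a_k}\Big)=\divi F+\sum_ka_kD_k,\qquad F\in\BC(V)^\x.
\]
The \emph{Cox ring} $\Cox(V)$ is the span of the homogeneous elements with effective divisor. Its component of degree $[D]$ is $H^0(V,\CO(D))$, so its degree zero part is $\BC[V]$. This is the usual construction \cite[\S1.4]{ADHL}.

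\section{A criterion for upper cluster structures}\label{sec:criterion}

\subsection{Admissible varieties}

A rational $p$-form on an irreducible variety is \emph{of symbol type} if, over a finite extension of the function field, it is a $\BQ$-linear combination of forms $\dlog f_1\wedge\dots\wedge\dlog f_p$. This property is preserved by pullback along dominant maps. On a torus with character lattice $L$, we identify $\bigwedge^pL_\BQ$ with a space of invariant forms by $m\mapsto\dlog z^m$.

\begin{lem}\label{lem:invariant}
A regular $p$-form of symbol type on a torus lies in $\bigwedge^pL_\BQ$.
\end{lem}

\begin{proof}
Choose a total order on the group $L_\BQ$. The field of Hahn series with exponents in $L_\BQ$ is algebraically closed, so it contains the finite extension in question. Each cocharacter $\lambda$ defines a derivation $\partial_\lambda z^m=\langle\lambda,m\rangle z^m$ of this field. If $f$ has lowest exponent $m$, then $\partial_\lambda f/f$ is $\langle\lambda,m\rangle$ plus terms with positive exponents. Hence the value of the form on $\partial_{\lambda_1},\dots,\partial_{\lambda_p}$ is a Laurent polynomial with rational constant term and no negative exponents. Reversing the order shows that it has no positive exponents either.
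\end{proof}

\begin{defi}
A smooth irreducible quasi-affine variety $V$ is \emph{admissible} if it carries forms of symbol type as follows:
\begin{itemize}
\item a nowhere vanishing regular form $\omega$ of top degree;
\item a regular $2$-form $\Omega$ such that, at a general point, no non-zero tangent vector is annihilated both by $\Omega$ and by the differentials of all units of $V$.
\end{itemize}
It is \emph{stably admissible} if its product with some torus is admissible.
\end{defi}

Non-empty open subsets of admissible varieties are admissible.

\begin{prop}\label{prop:stable}
Let $V$ be stably admissible.
\begin{enumerate}
\item If $\Phi:S\to V$ is a dominant morphism from a torus and has connected fibres, then $\Phi(S)$ is an open torus in $V$.
\item If $V$ contains an open torus, then $V$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega,\Omega$ be the given forms on $V\x H$, where $H$ is a torus with coordinates $u_a$.

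(1) The form $(\Phi\x\mathrm{id})^*\omega$ is non-zero. By Lemma~\ref{lem:invariant} it is invariant with rational coefficients. Hence $d\Phi$ is everywhere surjective, and its kernel, being the kernel of this form, is the tangent distribution of a subtorus $K$. So $\Phi$ factors through an \'etale map $S/K\to V$. The fibres of this map are finite and connected, so it is an open embedding.

(2) Let $S\subset V$ be an open torus. By Lemma~\ref{lem:invariant} we can write
\[
\omega=\omega_V\wedge\bigwedge_a\dlog u_a,\qquad \Omega=\Omega_V+\sum_a\theta_a\wedge\dlog u_a+\Omega_H,
\]
where $\omega_V,\Omega_V,\theta_a$ are invariant forms on $S$ with rational coefficients and $\Omega_H$ is a form on $H$. The forms $\omega_V,\Omega_V,\theta_a$ are regular on $V$, and $\omega_V$ has no zeros. A positive multiple of $\theta_a$ is $\dlog z^m$ for some $m$, and its regularity means that $z^m$ is a unit on $V$. So a tangent vector of $V$ annihilated by $\Omega_V$ and by the units of $V$ is annihilated by $\Omega$ and by the units of $V\x H$. At a general point it is therefore zero.
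\end{proof}

\subsection{Charts and their boundary divisors}

Let $V$ be admissible. We identify a prime divisor $D$ with its valuation $\nu_D$. A \emph{chart} is a torus $S$ with an identification $\BC(S)=\BC(V)$ under which every prime divisor of $S$ is a prime divisor of $V$. The remaining prime divisors of $V$, finite in number, are the \emph{boundary divisors} of $S$. Open tori are charts.

Fix a chart $S$ with character lattice $L$. The forms $\omega$ and $\Omega$ are regular on $S$, hence invariant by Lemma~\ref{lem:invariant}. The units of $V$ are scalar multiples of characters. For a prime divisor $D$ of $V$, define a cocharacter $\lambda_D$ by $\langle\lambda_D,m\rangle=\nu_D(z^m)$. It annihilates the units of $V$. Therefore
\begin{equation}\label{eq:inj}
\text{the map }\lambda\mapsto\iota_\lambda\Omega\in L_\BQ\text{ is injective on the $\BQ$-span of the }\lambda_D.
\end{equation}
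If $\lambda_D=0$, the birational map $V\dashrightarrow S$ is defined at the generic point of $D$. It is \'etale there because $\omega$ has no zeros on either variety, so $D$ is a divisor of $S$. Thus $\lambda_D\ne0$ for each boundary divisor $D$. We let $\chi_D\in L$ be the primitive positive multiple of $\iota_{\lambda_D}\Omega$. Note that $\langle\lambda_D,\chi_D\rangle=0$.

\begin{lem}\label{lem:shape}
Let $D$ be a boundary divisor. Write $\chi=\chi_D$ and $L=\BZ\chi\oplus L'$.
\begin{enumerate}
\item A character $z^m$ restricts to a non-zero constant on $D$ if and only if $m\in\BZ\chi$.
\item Let $P=1+cz^\chi$, with $c\in\BC^\x$ chosen so that $P$ vanishes on $D$. For $F=\sum_{m\in L'}z^mF_m$ with $F_m\in\BC[z^{\pm\chi}]$, we have
\begin{equation}\label{eq:val}
\nu_D(F)=\min_m\big(\langle\lambda_D,m\rangle+\ord_PF_m\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The invariant form $\Omega$ has at most a logarithmic pole along $D$, and its residue is a non-zero multiple of $\dlog(z^\chi|_D)$. Since $\Omega$ is regular, $z^\chi$ is constant on $D$. So $P$ exists.

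Let $m_2,\dots,m_d$ be a basis of $L'$, and put $y_j=z^{m_j}P^{-\langle\lambda_D,m_j\rangle}$. Up to a non-zero scalar,
\[
\omega=z^{-\chi}P\,\dlog P\wedge\dlog y_2\wedge\dots\wedge\dlog y_d.
\]
A wedge product of forms $\dlog f$ has at most a simple pole along $D$, whereas $\omega$ has order zero. Hence $\nu_D(P)=1$, and so $\nu_D(y_j)=0$. Moreover $dP\wedge dy_2\wedge\dots\wedge dy_d$ does not vanish along $D$, so the restrictions $y_j|_D$ are algebraically independent. Both statements follow on writing $z^m$, for $m\in L'$, as $P^{\langle\lambda_D,m\rangle}$ times a monomial in the $y_j$.
\end{proof}

\begin{lem}\label{lem:collision}
The binomial $P$ of a boundary divisor $D$ vanishes on no other boundary divisor.
\end{lem}

\begin{proof}
Suppose that $P$ vanishes on a boundary divisor $D'\neq D$. Then $\chi_{D'}=\pm\chi_D$ by Lemma~\ref{lem:shape}(1), so $\lambda_{D'}$ is proportional to $\lambda_D$ by \eqref{eq:inj}. Formula \eqref{eq:val}, with the same $P$, describes three distinct prime divisors of $V$: the divisor $\{P=0\}$ of $S$, and $D$, and $D'$. Their cocharacters $0,\lambda_D,\lambda_{D'}$ are therefore distinct points of a line. Let $E$ be the divisor whose cocharacter lies between the other two.

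If $F\in\BC[V]$, each term $z^mF_m$ has non-negative order along all three divisors. If it has order zero along $E$, then it has order zero along all three, so $\langle\lambda_D,m\rangle=0$. Its restriction to $E$ is then a scalar multiple of $z^m|_E$. Hence the image of $\BC[V]$ in $\BC(E)$ has transcendence degree at most $\dim V-2$. This is impossible because $V$ is quasi-affine.
\end{proof}

\subsection{The seed of an open torus}

Let $S\subset V$ be an open torus, and use the notation of \S\ref{sec:cox}. Put $\lambda_k=\lambda_{D_k}$ and $\chi_k=\chi_{D_k}$. Take $A_1,\dots,A_r$ as mutable variables and $A_{r+1},\dots,A_d$ as frozen ones. Define $\ve_{kj}$ and $c_k$ by
\[
z^{\chi_k}=\prod_jA_j^{\ve_{kj}},\qquad (1+c_kz^{\chi_k})|_{D_k}=0.
\]
Write $\iota_{\lambda_k}\Omega=q_k\chi_k$ with $q_k>0$. For mutable $j,k$ we have $q_k\ve_{kj}=q_k\langle\lambda_j,\chi_k\rangle=\Omega(\lambda_k,\lambda_j)$, which is skew-symmetric. So we obtain a seed $\bfs_S$ with coefficients $c$.

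\begin{thm}\label{thm:criterion}
If $V$ is admissible and $S\subset V$ is any open torus, then $\Cox(V)=\CU(\bfs_S,c)$. If $\Pic V$ is finite, then $\bfs_S$ has full rank.
\end{thm}

\begin{proof}
Call a seed with coefficients \emph{adapted} if the following hold.
\begin{enumerate}
\item[(i)] Its variables are homogeneous elements of $\CK$ whose degrees generate $\Pic V$. Up to scalars, their Laurent monomials of degree zero are the characters of a chart.
\item[(ii)] The boundary divisors of this chart can be labelled $D_k$, $k\in J_\uf$, so that $\divi A_k=D_k$. The frozen variables have divisor zero.
\item[(iii)] Each $X_k$ is a scalar multiple of a primitive character, and $X_k|_{D_k}=-1$.
\end{enumerate}
The initial seed is adapted. In any adapted seed, Lemma~\ref{lem:shape}(1) shows that $1+X_k$ is the binomial of $D_k$, up to an invertible monomial.

(a) \emph{For an adapted seed, $\Cox(V)$ is the intersection of its Laurent ring with those of the adjacent seeds.}

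All these rings are graded, so we may consider a homogeneous $F\in\CK$. By (i) and (ii), $F$ is a Laurent polynomial if and only if it has no pole along a divisor of the chart. In that case write $F=\sum_pA_k^pF_p$, where the $F_p$ do not involve $A_k$. Formula \eqref{eq:val} gives $\nu_{D_k}(F)=\min_p(p+\ord_{1+X_k}F_p)$. This is non-negative if and only if $(1+X_k)^{-p}$ divides $F_p$ for all $p<0$. By \eqref{eq:exchange}, this says that $F$ is a Laurent polynomial in the seed mutated at $k$. This proves (a).

(b) \emph{A mutation of an adapted seed is adapted.}

Let $S$ now denote the chart of the seed, mutate at $k$, and put $P=1+X_k$. We have $\nu_{D_k}(P)=1$. For mutable $j\neq k$ we have $\nu_{D_j}(P)=\min(0,\ve_{kj})$. This is clear if $\ve_{kj}\ne0$, and it is Lemma~\ref{lem:collision} if $\ve_{kj}=0$. By \eqref{eq:exchange}, $A_k'$ is homogeneous, and its divisor is the prime divisor $D_k'=\{P=0\}$ of $S$.

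The new variables again have degrees generating $\Pic V$. Up to scalars, their Laurent monomials of degree zero are
\begin{equation}\label{eq:newchar}
z^mP^{-\langle\lambda_k,m\rangle},\qquad m\in L.
\end{equation}
These are the characters of a torus $S'$, which agrees with $S$ away from $P=0$. By \eqref{eq:val}, the divisor $\{P=0\}$ of $S'$ is $D_k$. So $S'$ is a chart, and its boundary divisors are $D'_k$ and the $D_j$ with $j\ne k$. This gives (i) and (ii).

Condition (iii) is clear for $X_k'=X_k^{-1}$. Let $j\ne k$, and let $m_j,m_k\in L$ be the exponents of $X_j,X_k$. Then $\langle\lambda_k,m_j\rangle=\ve_{jk}$. By \eqref{eq:Xmut}, $X_j'$ is a scalar multiple of the character \eqref{eq:newchar} with $m=m_j+[\ve_{jk}]_+m_k$. This is either $m_j$ or its image under the automorphism $m\mapsto m+\langle\lambda_k,m\rangle m_k$ of $L$, so it is primitive. If $\ve_{jk}\neq0$, then $\nu_{D_j}(X_k)=\ve_{kj}$ has the opposite sign, so $X_k^{-\sgn\ve_{jk}}$ vanishes on $D_j$. In all cases \eqref{eq:Xmut} gives $X_j'|_{D_j}=X_j|_{D_j}=-1$. This proves (b).

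By (a) and (b), $\Cox(V)$ lies in the Laurent ring of every seed, and it contains their intersection. Finally, if $\Pic V$ is finite, then the $\lambda_k$ are linearly independent. By \eqref{eq:inj} so are the $\chi_k$, which are the rows of the exchange matrix.
\end{proof}

\section{Spaces of rational curves}\label{sec:curves}

\subsection{Based maps}

Let $\CM^\beta$ be the functor of maps $f:\BP^1\to\bB$ of degree $\beta$ with $f(\infty)=o$. We use the following theorem of Joseph, proved in \cite[\S2 and Appendix]{BFG}: \emph{$\CM^\beta$ is represented by a scheme of finite type}. The gluing lemma below is a form of the factorization property of \cite[\S2]{BFG}. We include the proofs of smoothness and irreducibility, which follow quickly from what we need anyway.

Let $t$ be the coordinate on $\BP^1$. The zero scheme of $f^*\Delta_i$ is defined by a monic polynomial $Q_i(t)$ of degree $\beta_i$. Over $\BA^1$, the $i$-th component of $f$ lifts uniquely to a vector $\xi_i(t)\in\widehat L_i$ with polynomial coordinates and $\Delta_i(\xi_i)=Q_i$. We put $R_i=\Delta_{s_i\omega_i}(\xi_i)$. The coefficients of the $\xi_i$ define a monomorphism from $\CM^\beta$ to an affine scheme. By Zariski's main theorem, $\CM^\beta$ is quasi-affine.

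\begin{lem}\label{lem:glue}
Let $K$ be a $\BC$-algebra, and let $Q_i\in K[t]$ be monic of degree $\beta_i$. Put $Q=\prod_iQ_i$, and let $\hO$ be the $Q$-adic completion of $K[t]$. Let $g\in\bB(\hO)$ be such that the zero scheme of $g^*\Delta_i$ is defined by $Q_i$ for all $i$. Then there is a unique $f\in\CM^\beta(K)$ with polynomials $Q_i$ whose restriction to $\hO$ lies in $N(\hO)g$.
\end{lem}

\begin{proof}
Division with remainder gives $\hO[Q^{-1}]=\hO\oplus\CO_-$. Here $\CO_-$ is the ring, without unit, of fractions $F/Q^k$ with $\deg F<k\deg Q$. By induction along the filtration of $N$ by height, each element of $N(\hO[Q^{-1}])$ is uniquely of the form $n^{-1}h$ with $n\in N(\hO)$ and $h\in N(\CO_-)$. Over $\hO[Q^{-1}]$ the point $g$ lies in $O_e=No$, so we can write $g=n^{-1}ho$. Any $f$ as in the statement equals $ho$ away from $Q=0$. This proves uniqueness.

For existence, note that $K[t]=K[t][Q^{-1}]\cap\hO$. Since $ho=ng$, the vectors $Q_ih\eta_i$ have polynomial coordinates. For $u\in W$, consider the locus in $\BA^1_K$ where all the $\Delta_{u\omega_i}(Q_ih\eta_i)$ are invertible. These loci form an affine open cover. Over such a locus both $ho$ and $ng$ take values in the affine scheme $O_u$, and they glue by the localized form of the same intersection identity. The resulting map sends $\infty$ to $o$, and its polynomials are the $Q_i$.
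\end{proof}

\begin{cor}
The scheme $\CM^\beta$ is smooth.
\end{cor}

\begin{proof}
Let $K\to K_0$ be a surjection of finite-dimensional local $\BC$-algebras, and let $f_0\in\CM^\beta(K_0)$. The completion attached to $f_0$ is a finite product of local rings $K_0[[t-t_a]]$. On each factor $f_0$ takes values in an affine space $O_u$, so it lifts to $K[[t-t_a]]$. By Weierstrass preparation, the zero schemes of the $\Delta_i$ on these lifts are defined by monic polynomials of degree $\beta_i$. Lemma~\ref{lem:glue} gives a point of $\CM^\beta(K)$, and it lifts $f_0$ by uniqueness.
\end{proof}

\subsection{The product structure}

Fix $\beta$ and a word $\bfw=(i_1,\dots,i_l)$. Let $Y$ be the scheme of pairs $(x,f)$, where $x\in\oZ_\bfw$ and $f$ is a map of degree $\beta$ with $f(\infty)=m(x)$. The group $U^+$ acts on $Y$, and the evaluation $\mu:Y\to\bB$, $(x,f)\mapsto f(0)$, is equivariant. The cell $\oZ_\bfw$ is parametrized by the tuples $(B_{i_1}(z_1),\dots,B_{i_l}(z_l))$. This identifies $Y$ with $\BA^l\x\CM^\beta$, in such a way that
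\[
\mu(z,f)=B_{i_1}(z_1)\cdots B_{i_l}(z_l)f(0).
\]
Put $Y^v=\mu^{-1}(\obB^v)=\oZ^\beta_{v,\bfw}$. For the empty word we write $\CM^\beta_v$ instead of $Y^v$. The next lemma adapts \cite[Lemma~2.2]{KWY}.

\begin{lem}\label{lem:product}
There is an isomorphism $\mu^{-1}(O_v)\cong\oB_v\x Y^v$ whose first component is $\pi_v\circ\mu$. It identifies $\oB_{e,v}\x Y^v$ with an open subset of $Y^e$. In particular $Y^v$ is smooth, and it has codimension $\ell(v)$ in each component of $Y$ that it meets. If $Y$ is irreducible, then $Y^v$ is irreducible or empty.
\end{lem}

\begin{proof}
The action gives $U_v\x\obB^v\cong O_v$, hence $U_v\x Y^v\cong\mu^{-1}(O_v)$. Let $g\in U_v$ and $y\in Y^v$, with $\mu(y)=n\dot vo$ and $n\in N_v$. Factor $gn=n'g'$ with $n'\in N_v$ and $g'\in U_v$. Then $\pi_v\mu(gy)=g'\dot vo$. We recover $g$ from $n$ and $g'$ by factoring $ng'^{-1}=g^{-1}n'$. So $(g,y)\mapsto(g',y)$ is an automorphism of $U_v\x Y^v$, which proves the first claim. As $O_e$ is $N$-stable, a point of $O_v$ lies in $O_e$ exactly when its image under $\pi_v$ does.
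\end{proof}

\begin{lem}\label{lem:letter}
Let $Y'=\BA^1\x Y$ be the scheme attached to the word $(i,\bfw)$, and suppose $v<s_iv$. Then $Y'^{s_iv}\cong Y^v$, and $Y'^v$ has an open subset isomorphic to $\BC^\x\x Y^v$. If $Y^v$ is empty, so is $Y'^v$.
\end{lem}

\begin{proof}
The points of $\obB^v$ have the form $ny_i(a)\dot vo$ with $n\in N^i$, and $a$ is a regular function on $\obB^v$. The points of $\obB^{s_iv}$ have the form $n\dot s_i\dot vo$ with $n\in N^i$. The union of the two cells is stable under $\varphi_i(SL_2)$, and $\obB^v$ is open in it. The element $B_i(z)$ sends $ny_i(a)\dot vo$ into $\obB^{s_iv}$ if $z=a$, and into $\obB^v$ otherwise. It sends $\obB^{s_iv}$ into $\obB^v$. So $Y'^{s_iv}$ is the graph of $a\circ\mu$ over $Y^v$, and the complement of this graph in $\BA^1\x Y^v$ is open in $Y'^v$. Finally, $x_i(1)$ sends $Y^{s_iv}$ into $Y^v$, so $Y^{s_iv}$ is empty if $Y^v$ is.
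\end{proof}

Define $v_0=v$, $v_k=\min(v_{k-1},s_{i_k}v_{k-1})$ and $v_\bfw=v_l$. By the lifting property of the Bruhat order, $v_\bfw=e$ if and only if $v\le m_*(\bfw)$. Induction on $l$ gives the following.

\begin{cor}\label{cor:reduce}
The variety $\oZ^\beta_{v,\bfw}$ is non-empty if and only if $\CM^\beta_{v_\bfw}$ is. It has an open subset isomorphic to the product of $\CM^\beta_{v_\bfw}$ with a torus. In particular, each $\oB_{e,v}$ contains an open torus.
\end{cor}

\subsection{Two open subsets}

Let $\prec$ be a total order on $I$, and let $w_\prec$ be the product of the simple reflections in increasing order. Let $\CM_\prec\subset\CM^\beta$ be the open set of maps with image in $\bigcup_{u\le w_\prec}\obB^u$. Let $\CP\subset\BA^{2|\beta|}$ be the open set of tuples $(Q_i,P_i)_{i\in I}$ of coprime pairs of polynomials, with $Q_i$ monic of degree $\beta_i$ and $\deg P_i<\beta_i$. Write $t_{i,a}$ for the roots of $Q_i$, and put
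\[
\rho_i=\prod_aP_i(t_{i,a}),\qquad r_{ij}=\prod_aQ_j(t_{i,a})\quad(i\neq j).
\]
These resultants are irreducible polynomials when the degrees involved are positive, and they equal $1$ otherwise. The set $\CP$ is defined by $\prod_i\rho_i\ne0$.

\begin{prop}\label{prop:coxeter}
There is an isomorphism $\CP\cong\CM_\prec$ that preserves the $Q_i$ and satisfies
\begin{equation}\label{eq:RP}
R_i\equiv P_i\prod_{j\prec i}Q_j^{-a_{ji}}\pmod{Q_i}.
\end{equation}
\end{prop}

\begin{proof}
By B\'ezout's identity, choose $g_i\in SL_2(\BC[\CP][t])$ with first column $(Q_i,P_i)$. Put $g=\prod_i\varphi_i(g_i)$, with factors in increasing order. The factors with $j\succ i$ fix $\eta_i$, and $\varphi_i(g_i)\eta_i=Q_i\eta_i+P_i\dot s_i\eta_i$. For $j\prec i$, the group $\varphi_j(SL_2)$ fixes $\eta_i$, and $\dot s_i\eta_i$ is a highest weight vector for it of weight $-a_{ji}$. Since the indices are distinct,
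\[
\Delta_i(g\eta_i)=Q_i,\qquad\Delta_{s_i\omega_i}(g\eta_i)=P_i\prod_{j\prec i}Q_j^{-a_{ji}}.
\]
The point $go$ lies in the closure of $\oB_{w_\prec}$. So Lemma~\ref{lem:glue} gives a morphism $\psi:\CP\to\CM_\prec$. It satisfies \eqref{eq:RP}, because $N$ changes $\Delta_{s_i\omega_i}$ only by a multiple of $\Delta_i$.

(a) \emph{Let $K=\BC[[t-t_0]]$, and let $g_i\in SL_2(K)$ have first column $(Q_i,P_i)$. The $N(K)$-orbit of $go$ depends only on the $Q_i$ and on the classes of $P_i$ modulo $Q_i$.}

Two choices of $\varphi_i(g_i)$ differ by a factor $y_i(h)$ on the left and a factor $x_i(h')$ on the right. The conjugate of $y_i(h)$ by the preceding factors of $g$ lies in $N(K)$. Indeed, $y_i(h)$ lies in the subgroup of $N$ attached to the roots outside the span of $\{\alpha_j\}_{j\prec i}$, and these factors normalize that subgroup. The element $x_i(h')$ fixes the vectors $\prod_{j\succ i}\varphi_j(g_j)\eta_k$, whose weights lie in $\omega_k-\sum_{j\succ i}\BZ_{\ge0}\alpha_j$. This proves (a).

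(b) \emph{The map $\psi$ is surjective.}

Let $f\in\CM_\prec$ and let $t_0$ be a root of $\prod_iQ_i$. Then $f(t_0)\in\obB^u$ for some $u=s_{j_1}\cdots s_{j_p}$ with $j_1\prec\dots\prec j_p$. The germ of $f$ lies in $O_u(K)=N_u(K)\oB_u(K)$. So for all $k$,
\[
\xi_k=n\,B_{j_1}(z_1)\cdots B_{j_p}(z_p)\prod_i\alpha_i^\vee(\kappa_i)\,\eta_k,
\]
with $n\in N(K)$, $z_a\in K$ and $\kappa_i\in K^\x$ independent of $k$. Since $T$ normalizes each $\varphi_j(SL_2)$, we can rewrite this as $\xi_k=n\prod_i\varphi_i(g_i)\eta_k$ with $g_i\in SL_2(K)$. The upper left entry of $g_i$ is $Q_i$, and its lower left entry gives a unit of $K/Q_i$. As $t_0$ varies, the Chinese remainder theorem assembles these units into polynomials $P_i$. By (a) and the uniqueness in Lemma~\ref{lem:glue}, $\psi$ sends $(Q_i,P_i)_i$ to $f$. This proves (b).

By \eqref{eq:RP}, $\psi$ is injective over the locus where no $r_{ij}$ vanishes. So $\psi$ is a birational surjection of smooth varieties, and it is an isomorphism over that locus. If it were not an isomorphism, it would contract a divisor, which would be one of the irreducible divisors $\{r_{ij}=0\}$. But by (b) this divisor maps onto the hypersurface $\{r_{ij}=0\}$ of $\CM_\prec$.
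\end{proof}

Let $\CM_\succ$ be the open set attached to the reverse order.

\begin{prop}\label{prop:pic}
The variety $\CM^\beta$ is irreducible of dimension $2|\beta|$. The complement of $\CM_\prec\cup\CM_\succ$ has codimension at least two, and $\Pic\CM^\beta\cong\Lambda_\beta$.
\end{prop}

\begin{proof}
We have $u\not\le w_\prec$ if and only if $u\ge s_js_i$ for some $i\prec j$ with $a_{ij}\neq0$. Indeed, a reduced word with no such subword $(j,i)$ can be sorted by commutations, and it then has no repeated letter. So $\CM^\beta\setminus\CM_\prec$ is the union, over these pairs, of the sets $E_{ji}$ of maps meeting the closure of $\obB^{s_js_i}$. The set $E_{ji}$ is empty unless $\beta_i,\beta_j>0$.

The set $E_{ji}$ is swept out from the $\CM^\beta_u$ with $u\ge s_js_i$ by the translations $t\mapsto t+a$. By Lemma~\ref{lem:product}, the part coming from $u$ has codimension at least $\ell(u)-1\geq 1$ in every component. Hence $\CM_\prec$ is dense, and $\CM^\beta$ is irreducible of dimension $2|\beta|$. Then $\CM^\beta_{s_js_i}$ is irreducible or empty, so $E_{ji}$ has at most one component of codimension one. On the other hand, $E_{ji}\cap\CM_\succ=\{r_{ij}=0\}$, which is a prime divisor if $\beta_i,\beta_j>0$. This proves the second claim.

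Since $\CP$ is open in affine space, $\Pic\CM^\beta$ is generated by these prime divisors, and the relations are the divisors of the $\rho_i$. For adjacent vertices $i\prec j$ of $\Gamma_\beta$, let $e_{ij}=-e_{ji}$ denote the divisor in $E_{ji}$. Let $\rho_i'$ be the analogue of $\rho_i$ for the reverse order, which is a unit on $\CM_\succ$. Comparing \eqref{eq:RP} for the two orders gives
\begin{equation}\label{eq:rho}
\rho_i=\rho_i'\prod_{j\prec i}r_{ij}^{a_{ji}}\prod_{j\succ i}r_{ij}^{-a_{ji}}.
\end{equation}
Thus $\divi\rho_i=-\sum_ja_{ji}e_{ij}$.
\end{proof}

\section{Logarithmic forms}\label{sec:forms}

We now know that $Y=\BA^l\x\CM^\beta$ is smooth, irreducible and quasi-affine. Evaluating $\Delta_i$ and $\Delta_{s_i\omega_i}$ on the vector $B_{i_1}(z_1)\cdots B_{i_l}(z_l)\xi_i(0)$ gives regular functions on $Y$, which we denote by the same symbols. Then $Y^e=\{\prod_i\Delta_i\ne0\}$. By Lemma~\ref{lem:product}, the divisor of $\Delta_i$ is the closure of $Y^{s_i}$ with multiplicity one; it may be empty. The function
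\[
\phi_i=\Delta_{s_i\omega_i}^2\prod_{j\ne i}\Delta_j^{a_{ji}}
\]
is invertible on $Y^{s_i}$. Our residue convention is that $\dlog\Delta\wedge\theta$ has residue $\theta$ along $\Delta=0$.

\begin{prop}\label{prop:forms}
There are a top form $\omega$ and a $2$-form $\Omega$ on $Y$, both of symbol type, such that:
\begin{enumerate}
\item $\omega\prod_i\Delta_i$ is regular and nowhere vanishing on $Y$;
\item $\Omega$ is regular on $Y^e$, and has a logarithmic pole along $Y^{s_i}$ with residue $d_i\,\dlog\phi_i$;
\item at a general point, no non-zero tangent vector is annihilated by $\Omega$ and all the $d\Delta_i$.
\end{enumerate}
In particular $Y^e$ is admissible.
\end{prop}

\begin{proof}
We use induction on the length of $\bfw$.

(a) \emph{The empty word.} Here $\Delta_i=Q_i(0)$ and $\Delta_{s_i\omega_i}=R_i(0)$. Put
\[
\phi_{i,a}=R_i(t_{i,a})^2\prod_{j\ne i}Q_j(t_{i,a})^{a_{ji}},
\]
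\[
\omega=\bigwedge_{i,a}\dlog t_{i,a}\wedge\dlog R_i(t_{i,a}),\qquad
\Omega=\sum_{i,a}d_i\,\dlog t_{i,a}\wedge\dlog\phi_{i,a}.
\]
These forms are symmetric in the roots of each $Q_i$, so they descend to $\CM^\beta$. They do not involve an order on $I$. By Proposition~\ref{prop:pic}, it suffices to check regularity and non-vanishing on $\CM_\prec=\CP$ for an arbitrary order.

By \eqref{eq:RP} we may replace $R_i$ by $P_i$ in $\omega$. Let $dQ_i$ and $dP_i$ denote the wedge products of the differentials of the coefficients. Passing to these coefficients, the two Vandermonde determinants cancel, and we get $\omega\prod_iQ_i(0)=\pm\bigwedge_i\rho_i^{-1}dQ_i\wedge dP_i$. This proves (1).

Next, $\phi_{i,a}$ is the value at $t_{i,a}$ of $P_i^2\prod_{j\prec i}Q_j^{-a_{ji}}\prod_{j\succ i}Q_j^{a_{ji}}$. For $i\prec j$, a pair of roots $s=t_{i,a}$ and $s'=t_{j,b}$ contributes to $\Omega$ the term
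\[
(d_ia_{ji}\,\dlog s-d_ja_{ij}\,\dlog s')\wedge\dlog(s-s')=d_ia_{ji}\,\dlog s\wedge\dlog s'.
\]
Therefore
\[
\Omega=2\sum_id_i\sum_a\dlog t_{i,a}\wedge\dlog P_i(t_{i,a})+\sum_{i\prec j}d_ia_{ji}\,\dlog Q_i(0)\wedge\dlog Q_j(0).
\]
The sum over $a$ is the trace of $\dlog t\wedge\dlog P_i(t)$ along the finite map to $\CP$ from the smooth variety $\{Q_i(t)=0\}\subset\BA^1\x\CP$. Traces of regular forms along finite surjections of smooth varieties are regular. So $\Omega$ is regular where no $Q_i(0)$ vanishes. At a general point of $Y^{s_i}$ all the roots are distinct and one root of $Q_i$ is zero. The residue is then read off from the definition of $\Omega$. This proves (2). Finally, the $t_{i,a}$ and $\phi_{i,a}$ are local coordinates at a general point, so $\Omega$ is non-degenerate there.

(b) \emph{From $\bfw$ to $(i,\bfw)$.} Let $Y'=\BA^1\x Y$, with new coordinate $z$, and mark its functions by primes. We have
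\[
\Delta_i'=z\Delta_i-\Delta_{s_i\omega_i},\qquad\Delta'_{s_i\omega_i}=\Delta_i,\qquad\Delta_j'=\Delta_j\quad(j\ne i).
\]
Put $\tau=\Delta_i'/\Delta_i$, and define
\[
\omega'=\dlog\Delta_i'\wedge\omega,\qquad \Omega'=\Omega+d_i\Theta,\qquad \Theta=\dlog\tau\wedge\dlog\prod_{k\in I}\Delta_k^{a_{ki}}.
\]
Since $\omega'=\tau^{-1}dz\wedge\omega$, property (1) holds for $Y'$.

The form $\Omega'$ has at most logarithmic poles, along the following divisors.
\begin{itemize}
\item Along $\Delta_i'=0$, the form $\Omega$ is regular and $\Theta$ has residue $\dlog\phi_i'$.
\item Along $\Delta_i=0$, we have $\Delta_i'=-\Delta_{s_i\omega_i}$, and $\Theta$ has residue $-\dlog\phi_i$. So $\Omega'$ has residue zero and is regular.
\item Along $\Delta_j=0$ with $j\neq i$, the form $\Theta$ has residue $-a_{ji}\,\dlog\tau$.
\end{itemize}
In the last case, a point of $\obB^{s_j}$ has the form $ny_i(a)\dot s_jo$ with $n\in N^i$. For $z\ne a$ we have
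\[
B_i(z)\,n\,y_i(a)\in N\,\alpha_i^\vee(z-a)\,x_i(\BC),
\]
and $x_i(\BC)$ fixes each $\dot s_j\eta_k$. So $B_i(z)$ multiplies $\Delta_i$ by $z-a=\tau$, and it multiplies $\Delta_{s_j\omega_j}$ by $\tau^{-a_{ij}}$. Hence $\phi_j'=\tau^{-a_{ij}}\phi_j$ on this divisor. As $d_ia_{ji}=d_ja_{ij}$, the residue of $\Omega'$ is $d_j\,\dlog\phi_j'$. This proves (2).

Let $\zeta$ be a tangent vector at a general point of $Y'$, annihilated by $\Omega'$ and all the $d\Delta_k'$. Then
\[
0=\Omega'(\partial_z,\zeta)=2d_i\,\tau^{-1}\dlog\Delta_i(\zeta).
\]
So $\zeta$ is annihilated by all the $d\Delta_k$ and by $d\tau$, hence by $\Theta$, hence by $\Omega$. By induction its projection to $Y$ is zero. Then $d\tau(\zeta)=0$ gives $\zeta=0$. This proves (3).
\end{proof}

Combining this with Lemma~\ref{lem:product} and the last claim of Corollary~\ref{cor:reduce}, we obtain the following.

\begin{cor}\label{cor:stably}
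Every non-empty $\oZ^\beta_{v,\bfw}$ is stably admissible.
\end{cor}

\section{Open tori}\label{sec:tori}

\subsection{Tangent cones of Schubert divisors}

For $u\in W$, write $U_u$ as an ordered product of root subgroups. This gives coordinates $z_\alpha$, $\alpha\in\Inv(u)$, on $\oB_u$, with origin $\dot uo$. The function $z_\alpha$ has $T$-weight $\alpha$, and its axis is $U_\alpha\dot uo$. The functions $F_{u,i}=\Delta_i/\Delta_{u\omega_i}$ and $F_u=\prod_iF_{u,i}$ on $\oB_u$ are non-zero $T$-eigenfunctions.

We need to know that the lowest degree part of $F_u$ is invertible on some open torus. The induction requires more general degrees. For $a\in\BR$, let $\{a\}$ be its representative modulo $\BZ$ in the interval $(0,1]$. For $\theta\in\Hom(X^*(T),\BR)$, give $z_\alpha$ the degree $\{\theta(\alpha)\}$, and let $\ini_\theta F_u$ be the sum of the terms of $F_u$ of lowest degree. For $\theta=0$ all the variables have degree one.

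\begin{lem}\label{lem:cone}
For all $u$ and $\theta$, the set $\{\ini_\theta F_u\ne0\}\subset\BA^{\ell(u)}$ contains an open torus.
\end{lem}

\begin{proof}
We use induction on $\ell(u)$, the case $u=e$ being trivial. The roots in $\Inv(u)$ are pairwise non-proportional. So we can choose $\vartheta\in\Hom(X^*(T),\BR)$, positive on the simple roots, such that the ratios $\{\theta(\alpha)\}/\vartheta(\alpha)$ for $\alpha\in\Inv(u)$ are distinct. Rescale $\vartheta$ so that the smallest ratio is $1$, and let $\alpha_0$ be the root where it is attained. Put $\theta'=\theta-\vartheta$ and $z_0=z_{\alpha_0}$.

Give $z_\alpha$ the new degree $\{\theta(\alpha)\}-\vartheta(\alpha)$, which is congruent to $\theta'(\alpha)$ modulo $\BZ$. Then $z_0$ has degree $0$, and the other variables have degrees in $(0,1)$. Write $\ini$ for the part of lowest new degree. Since $F_u$ is a $T$-eigenfunction, $\ini F_u=\ini_\theta F_u$.

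Let $C\cong\BC^\x$ be the $z_0$-axis with the origin removed, and put $u'=s_{\alpha_0}u<u$. In the root subgroup $SL_2$ of $\alpha_0$ one sees that $C\subset U_{-\alpha_0}\dot u'o\subset\obB^{u'}$. Thus $O=\oB_u\cap O_{u'}$ is a neighbourhood of $C$. The map $\pi_{u'}:O\to\oB_{u'}$ is $T$-equivariant and sends $C$ to the origin. It is smooth by Lemma~\ref{lem:product}. Let $z'_\alpha$, $\alpha\in\Inv(u')$, be the pullbacks of the coordinates of $\oB_{u'}$. The function $\Delta_i/\Delta_{u'\omega_i}$ on $O_{u'}$ is $N_{u'}$-invariant, so
\begin{equation}\label{eq:Fu}
F_u=\epsilon\cdot F_{u'}(z'),\qquad\text{where }\epsilon=\prod_i\Delta_{u'\omega_i}/\Delta_{u\omega_i}\text{ is a unit on }O.
\end{equation}

Expand functions on $O$ along $C$ as power series in the variables $z_\gamma$, $\gamma\ne\alpha_0$, with coefficients in $\BC[z_0^{\pm1}]$. The word ``linear'' will refer to these variables. The function $z'_\alpha$ has weight $\alpha$ and vanishes on $C$. So each of its monomials has a positive degree congruent to $\theta'(\alpha)$, and this degree is at least $\{\theta'(\alpha)\}$. Its linear monomials have degree less than $1$, so their degree is exactly $\{\theta'(\alpha)\}$. By smoothness, the linear parts of the $z'_\alpha$ are independent at each point of $C$. In particular they are non-zero. It follows that $\ini z_\alpha'$ has degree $\{\theta'(\alpha)\}$ and has the same linear part as $z_\alpha'$.

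Add some of the $z_\gamma$ to the family $(\ini z_\alpha')$, so that the linear parts form a basis at one point of $C$. They then form a basis at every point, since they are $T$-eigenvectors and $T$ acts transitively on $C$. By induction on the degree, this family of homogeneous elements generates $\BC[z_0^{\pm1}][z_\gamma]_{\gamma\ne\alpha_0}$ over $\BC[z_0^{\pm1}]$. Together with $z_0$, it is therefore a coordinate system on $\BC^\x\x\BA^{\ell(u)-1}$.

In particular the $\ini z'_\alpha$ are algebraically independent. Also $\ini\epsilon=\epsilon|_C$ is an invertible monomial in $z_0$. So \eqref{eq:Fu} gives $\ini F_u=\epsilon|_C\cdot(\ini_{\theta'}F_{u'})(\ini z')$. Hence
\[
\{z_0\cdot\ini_\theta F_u\neq0\}\cong\BC^\x\x\{\ini_{\theta'}F_{u'}\ne0\}\x\BA^{\ell(u)-\ell(u')-1},
\]
and the induction hypothesis applies.
\end{proof}

\subsection{Tori in spaces of curves}

Let $\gamma_i(v)$ be the order of vanishing of $F_{v,i}$ at the origin of $\oB_v$, and put $\gamma(v)=\sum_i\gamma_i(v)\alpha_i^\vee$. We have $\gamma(v)=0$ only for $v=e$. We write $\beta\ge\gamma$ if $\beta_i\ge\gamma_i$ for all $i$.

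\begin{prop}\label{prop:torus}
The variety $\CM^\beta_v$ is non-empty if and only if $\beta\ge\gamma(v)$. In that case it contains an open torus.
\end{prop}

\begin{proof}
(a) \emph{The case $v=e$.} By Proposition~\ref{prop:coxeter}, it suffices to find an open torus in the variety of coprime pairs $(Q,P)$ with $Q$ monic of degree $b$, $\deg P<b$ and $Q(0)\ne0$. For $b=0$ this is a point. For $b>0$, on the open set where $\deg P=b-1$, we can write uniquely
\[
P=aQ',\qquad Q=(t+z)Q'+P',
\]
with $a\in\BC^\x$, $z\in\BC$, and $(Q',P')$ a coprime pair of degree $b-1$. Where $Q'(0)\neq0$, we may use $Q(0)$ as a coordinate in place of $z$. So an open subset is the product of $(\BC^\x)^2$ with the variety for $b-1$, and we conclude by induction.

From now on $v\ne e$ and $\gamma=\gamma(v)$.

(b) \emph{A parametrization by arcs.} Let $f\in\CM^\beta_v$. Its formal germ at $0$ lies in $N(\BC[[t]])g$, where $g=\pi_v\circ f$ is an arc in $\oB_v=\BA^{\ell(v)}$ through the origin. Write $g=g_1t+g_2t^2+\cdots$. Then $\ord_0Q_i=\ord_0F_{v,i}(g)\ge\gamma_i$. Equality holds for all $i$ exactly when $(\ini_0F_v)(g_1)\ne0$. In particular $\beta\ge\gamma$ is necessary.

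Assume $\beta\geq\gamma$, and let $\CJ$ be the affine scheme of such arcs with $(\ini_0F_v)(g_1)\ne0$. Given $g\in\CJ$ and $f'\in\CM_e^{\beta-\gamma}$ with polynomials $Q_i'$, put $Q_i=t^{\gamma_i}Q_i'$. Since $Q_i'(0)$ is invertible, the ring $\hO$ is the product of the completions along $t$ and along $\prod_iQ_i'$. Apply Lemma~\ref{lem:glue} to $g$ on the first factor and to $f'$ on the second. This works in families and gives a morphism
\[
\Phi:\CJ\x\CM_e^{\beta-\gamma}\to\CM^\beta_v.
\]
Its image on $\BC$-points is the open set where $\ord_0Q_i=\gamma_i$ for all $i$. Indeed, a map $f$ in this set is $\Phi(g,f')$, where $g$ is as above and $f'$ is glued from the germs of $f$ at the non-zero roots of the $Q_i$. So $\CM^\beta_v$ is non-empty. It is irreducible, so $\Phi$ is dominant.

(c) \emph{Any two points in a fibre of $\Phi$ are joined by a map from $\BA^1$ to that fibre.}

Suppose $\Phi(g,f')=\Phi(\tilde g,\tilde f')$. The uniqueness in Lemma~\ref{lem:glue} gives $f'=\tilde f'$, and we have $\tilde g=ng$ with $n\in N(\BC[[t]])$. Put $n_s=\exp(s\log n)\in N(\BC[s][[t]])$. The family of arcs $n_sg$ starts in $\obB^v$, so it lies in $O_v$. Each arc $g^{(s)}=\pi_v(n_sg)$ passes through the origin and lies in $N(\BC[[t]])g$. Thus $s\mapsto g^{(s)}$ is a morphism $\BA^1\to\CJ$ with $g^{(0)}=g$ and $g^{(1)}=\tilde g$, and $\Phi(g^{(s)},f')$ is constant. This proves (c).

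(d) \emph{Conclusion.} Since $\CM^\beta_v$ is of finite type, $\Phi$ depends only on $g_1,\dots,g_k$ and $f'$ for some $k\ge1$. It factors through a dominant morphism
\[
\{\ini_0F_v\ne0\}\x\BA^{(k-1)\ell(v)}\x\CM_e^{\beta-\gamma}\to\CM^\beta_v,
\]
whose fibres still have property (c). By Lemma~\ref{lem:cone} and (a), the source contains an open torus $S$. The restriction to $S$ is dominant. Any two points in one of its fibres are joined within that fibre by an open subset of $\BA^1$, so its fibres are connected. By Corollary~\ref{cor:stably} and Proposition~\ref{prop:stable}(1), the image of $S$ is an open torus.
\end{proof}

\section{Upper cluster structures in arbitrary degree}

\begin{thm}\label{thm:main}
Let $\bfw$ be a word of length $l$. The variety $V=\oZ^\beta_{v,\bfw}$ is non-empty if and only if $\beta\ge\gamma(v_\bfw)$. In that case it is smooth, irreducible and quasi-affine of dimension $l-\ell(v)+2|\beta|$, and it contains an open torus. For every open torus $S\subset V$ the following hold.
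\begin{enumerate}
\item $\Cox(V)=\CU(\bfs_S,c)$.
\item If $\Pic V$ is finite, then $\bfs_S$ has full rank and $\Cox(V)\cong\CU(\bfs_S)$. If $\Pic V=0$, then $\BC[V]\cong\CU(\bfs_S)$.
\item The group $\Pic V$ is a quotient of $\Lambda_\beta$. It is isomorphic to $\Lambda_\beta$ if $v\le m_*(\bfw)$.
\end{enumerate}
\end{thm}

\begin{proof}
The geometric statements follow from Lemma~\ref{lem:product}, Corollary~\ref{cor:reduce} and Propositions~\ref{prop:pic} and~\ref{prop:torus}. By Corollary~\ref{cor:stably} and Proposition~\ref{prop:stable}(2), $V$ is admissible. So Theorem~\ref{thm:criterion} gives (1) and (2).

The product of $V$ with a torus is open in $Y=\BA^l\x\CM^\beta$. Hence $\Pic V$ is a quotient of $\Pic Y=\Lambda_\beta$. If $v\le m_*(\bfw)$, then the product of $\CM_e^\beta$ with a torus is open in $V$, by Corollary~\ref{cor:reduce}. The prime divisors in $\CM^\beta\setminus\CM^\beta_e$ are principal, so $\Pic\CM_e^\beta=\Lambda_\beta$. We obtain surjections $\Lambda_\beta\to\Pic V\to\Lambda_\beta$. They are isomorphisms because $\Lambda_\beta$ is finitely generated.
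\end{proof}

\begin{lem}\label{lem:Lambda}
The rank of $\Lambda_\beta$ is the first Betti number of $\Gamma_\beta$. Suppose that each component of $\Gamma_\beta$ is a tree having at most one edge with $a_{ij}a_{ji}>1$, and that $\gcd(a_{ij},a_{ji})=1$ for that edge. Then $\Lambda_\beta=0$.
\end{lem}

\begin{proof}
Over $\BQ$, put $e'_{ij}=d_ia_{ji}e_{ij}$. The relations become $e_{ij}'+e_{ji}'=0$ and $\sum_je_{ij}'=0$, which present $H^1(\Gamma_\beta,\BQ)$. For the second claim, suppose that a leaf $i$ is attached to $j$ with $a_{ij}=a_{ji}=-1$. The relation at $i$ gives $e_{ij}=0$, and we can remove the leaf. Repeating this leaves at most one edge in each component. Its generator is annihilated by both $a_{ij}$ and $a_{ji}$.
\end{proof}

\section{Further properties}

\subsection{The Cox ring cannot be avoided}

The next argument is due to Garcia Elsener--Lampe--Smertnig \cite{GELS}.

\begin{prop}
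Let $V$ be a smooth irreducible quasi-affine variety. If $\CA(\bfs)\subset\BC[V]\subset\CU(\bfs)$ for some seed $\bfs$, then $\Pic V$ is torsion-free.
\end{prop}

\begin{proof}
Inverting the variables of any seed in $\BC[V]$ gives its Laurent ring. As $V$ is quasi-affine, the locus where these variables do not vanish is a torus, up to a subset of codimension two. So $\Pic V$ is the free group on the components of $\{\prod_kA_k=0\}$ modulo the divisors $\divi A_k$, $k\in J_\uf$. If the $k$-th row of the exchange matrix is zero, then $A_k$ is a unit. Otherwise $1+X_k$ is a squarefree non-unit of the Laurent ring. An irreducible factor of it defines a divisor in the torus of the seed mutated at $k$. Along this divisor $A_k$ vanishes to order one, and no other $A_j$ vanishes. Hence the $\divi A_k$ span a direct summand.
\end{proof}

Together with Theorem~\ref{thm:main} and Lemma~\ref{lem:Lambda}, this gives the following.

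\begin{cor}\label{cor:iff}
Suppose that $\Gamma_\beta$ is a forest and $v\le m_*(\bfw)$. Then $\BC[\oZ^\beta_{v,\bfw}]$ is an upper cluster algebra if and only if $\Lambda_\beta=0$.
\end{cor}

In type $A_1^{(1)}$ with both $\beta_i$ positive, we have $\Lambda_\beta=\BZ/2$. For $v\le w$ the coordinate ring is then neither a cluster algebra nor an upper cluster algebra, while the Cox ring is an upper cluster algebra of full rank.

\subsection{A seed with \texorpdfstring{$\CA\neq\CU$}{A different from U}}

\begin{prop}\label{prop:markov}
Let $I=\{1,2\}$, $a_{12}=-1$, $a_{21}=-4$ and $\beta=2\alpha_1^\vee+\alpha_2^\vee$. Then $V=\oB^\beta_{e,e}$ has an open torus $S$ such that $\CA(\bfs_S)\ne\CU(\bfs_S)=\BC[V]$.
\end{prop}

\begin{proof}
We have $\Lambda_\beta=0$. Take the order $1\prec2$, and write
\[
Q_1=t^2-\sigma t+q,\qquad P_1/Q_1=\sum_{k\ge0}h_kt^{-k-1},\qquad Q_2=t+s,\qquad P_2=p.
\]
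Put $\rho=h_0h_2-h_1^2=-\rho_1$. Since $h_2=\sigma h_1-qh_0$, the open set $V\cap\CM_\prec$ is given by
\[
\sigma h_0h_1=h_1^2+qh_0^2+\rho,\qquad q,\rho,s,p\in\BC^\x.
\]
Its subset $S=\{h_0h_1\ne0\}$ is a torus with coordinates $h_0,h_1,q,\rho,s,p$. The boundary divisors are $\{h_0=0\}$, $\{h_1=0\}$ and the divisor $E$ in $E_{21}$.

By \eqref{eq:rho} we have $\nu_E(\rho)=4$ and $\nu_E(p)=-1$. At a general point of $E$, the polynomials $Q_1$ and $P_1$ share the root $-s$. So there $h_0\neq0$, and $h_1/h_0$ is the other root $-q/s$ of $Q_1$. We may therefore take the mutable variables $A_1=h_0$, $A_2=h_1$, $A_3=p^{-1}$, and the frozen variables $q$, $s$, $u=\rho p^4$. The exchange binomials are
\[
A_2^2+uA_3^4,\qquad qA_1^2+uA_3^4,\qquad qA_1+sA_2.
\]
Up to an overall sign, the square part of the exchange matrix is
\[
\begin{pmatrix}0&-2&4\\2&0&-4\\-1&1&0\end{pmatrix}.
\]

Each of the three mutations replaces this matrix by its negative. Give $A_1,A_2,A_3$ the degrees $2,2,1$, and give the frozen variables degree $0$. By induction, every seed has homogeneous exchange binomials of degrees $4,4,2$, and mutable variables of degrees $2,2,1$. So the degree zero part of $\CA(\bfs_S)$ is $\BC[q^{\pm1},s^{\pm1},u^{\pm1}]$. But
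\[
\sigma=\frac{A_2^2+qA_1^2+uA_3^4}{A_1A_2}
\]
is a regular function on $V$ of degree zero, and it does not lie in this ring.
\end{proof}

By \cite{Mul}, this seed is not locally acyclic.

\end{document}
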